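\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fn}{\mathbf{F}^{n}(\mathbb{C})}
\newcommand{\Pn}{\mathcal{P}_{n}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Polyanalytic sigma functions]{Sampling and interpolation of polyanalytic functions by Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice is sampling for the Fock space of polyanalytic functions of order $n$ exactly when its density is greater than $n$, and interpolating exactly when its density is less than $n$. We give a short direct proof of this theorem of Abreu, whose first half is equivalent to the superframe theorem of Gr\"ochenig and Lyubarskii. A residue formula produces $n$ polyanalytic functions vanishing on the lattice, and Cramer's rule with Liouville's theorem shows that they span all such functions of the same growth. The four implications, including the critical case, follow from these two facts. The proof needs no Bargmann transform, no duality principle and no earlier density theorem.
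\end{abstract}

\maketitle

\section{Introduction}

Lattice sampling and interpolation in the Fock space of entire functions can be settled with the Weierstrass sigma function and Liouville's theorem. The purpose of this note is to show that the same two tools settle the polyanalytic case.

\subsection{Overview}

Fix $n\geq 1$ and write $\db=\partial/\partial\overline z$. Let $\Pn$ be the space of \emph{polyanalytic functions of order $n$}, the solutions of $\db^{n}F=0$ on $\C$. Equivalently \cite{Balk},
\begin{equation}\label{poly}
F(z)=\sum_{k=0}^{n-1}\overline z^{k}\varphi_k(z),\qquad \varphi_k\text{ entire}.
\end{equation}
The Fock space $\Fn$ is the set of $F\in\Pn$ with
\[
\|F\|^2=\int_{\C}|F(z)|^2e^{-\pi|z|^2}\,dz<\infty ,
\]
where $dz$ is area measure. The density $D(\Gamma)$ of a lattice $\Gamma\subset\C$ is the reciprocal of the area of a period parallelogram. We prove the two main results of Abreu \cite[Theorems 4 and 6]{Abreu}. The definitions are recalled in Sections 4 and 5.

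\medskip
\noindent\textbf{Theorem \ref{samp}.} \emph{A lattice $\Gamma$ is sampling for $\Fn$ if and only if $D(\Gamma)>n$.}

\smallskip
\noindent\textbf{Theorem \ref{interp}.} \emph{A lattice $\Gamma$ is interpolating for $\Fn$ if and only if $D(\Gamma)<n$.}

\subsection{The proofs of Gr\"ochenig--Lyubarskii and of Abreu}

For $n=1$ these statements are the lattice case of the theorems of Lyubarskii, Seip and Wallst\'en \cite{Ly,Seip,SW}. For general $n$, the proofs known to us first convert the question into one about entire functions on the adjoint lattice.

Gr\"ochenig and Lyubarskii \cite{GL} prove Theorem \ref{samp} in the language of vector-valued Gabor frames. They use Janssen's representation and the Wexler--Raz relations to reach a Hermite interpolation problem, which they treat with a power of the sigma function. Abreu \cite{Abreu} proves both theorems. He identifies $\Fn$ with $L^2(\R,\C^n)$ by a polyanalytic Bargmann transform, applies two vector-valued forms of Janssen--Ron--Shen duality, and concludes with the density theorems of Brekke and Seip \cite{BS} for multiple sampling and interpolation. Luef, Testorf and Wang \cite{LTW} recover the sufficient conditions from Gabor frame theory and K\"ahler geometry.

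The proof below omits this conversion and the results that come after it. Apart from basic complex analysis, it uses the textbook properties of $\sigma$ and $\wp$, and the fact that linearly independent entire functions have a Wronskian that is not identically zero.

\subsection{New concepts}

The argument has two ingredients that we have not found in the literature. Put $\alpha=D(\Gamma)/n$.

\begin{itemize}
\item The first is the \emph{polyanalytic sigma function}
\[
S_1(z)=\Res_{w=0}\left(\frac{\sigma_{n\Gamma}(z+w)}{\sigma_{n\Gamma}(w)}\right)^{n}e^{-\pi\alpha\overline z w},
\]
together with $n-1$ companions $S_2,\dots,S_n$. They are built from the sparser lattice $n\Gamma$ and grow only like $e^{\pi\alpha|z|^2/2}$, yet they vanish on all of $\Gamma$.

\item The second is a \emph{Liouville theorem}: a function in $\Pn$ that vanishes on $\Gamma$ and is $o(|z|e^{\pi\alpha|z|^2/2})$ is a linear combination of $S_1,\dots,S_n$.
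\end{itemize}

\subsection{Technical summary of proofs}

The functions $S_j$ vanish on $\Gamma$ because the residues of an elliptic function add up to zero. The Liouville theorem holds because the Wronskian with respect to $\overline z$ of $n$ functions in $\Pn$ is entire and vanishes at their common zeros. Its growth exponent is at most the sum of their $n$ exponents, which accounts for the critical density $n$. The main theorems then follow by using $S_1(z)/(nz)$ as a cardinal function.

Several ideas are borrowed. Division by $\sigma$ followed by Liouville's theorem is the classical argument for $n=1$, as in Perelomov \cite{Per}. Our use of Lagrange series and Fock shifts follows the pattern of \cite{Ly,SW}. Powers of $\sigma$ are central in \cite{GL}. The closest construction is that of Abreu and Gr\"ochenig \cite{AG}, who form polyanalytic cardinal functions from derivatives of $\sigma_\Gamma^n/z$; the growth of $\sigma_\Gamma^n$ suits interpolation at densities below $1/n$. The quotient in the formula for $S_1$ is, up to a factor depending on $z$, Kronecker's function, and the ordinary Wronskian in Proposition \ref{sig}(c) is the one evaluated by Kiepert and by Frobenius and Stickelberger (see \cite[Chapter XX]{WW}). Determinants of derivatives of theta functions \cite{LST} and Wronskians of translates \cite{FP} have recently been applied to frames with a single Hermite window.

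\subsection{Organization of the paper}

Section 2 fixes notation and proves two standard lemmas. Section 3 constructs the functions $S_j$ and proves the Liouville theorem. Sampling is treated in Section 4 and interpolation in Section 5. Section 6, which the proofs do not use, restates the results for Gabor systems.

\section{Background}

\subsection{Weights and shifts}

For $t>0$ and $a\in\C$ put
\[
[F]_t(z)=|F(z)|e^{-\pi t|z|^2/2},\qquad
\beta_a^tF(z)=e^{\pi t(\overline az-|a|^2/2)}F(z-a).
\]
The shift $\beta_a^t$ commutes with $\db$, so it preserves $\Pn$. Moreover,
\begin{equation}\label{shift}
[\beta_a^tF]_t(z)=[F]_t(z-a).
\end{equation}
The letter $C$ denotes constants depending only on $n$, $t$ and the lattice.

\begin{lemma}\label{local}
For $F\in\Pn$, $a\in\C$ and $0\leq k<n$,
\[
[\db^kF]_t(a)^2\leq C\int_{|z-a|<1}[F]_t(z)^2\,dz .
\]
\end{lemma}

\begin{proof}
By \eqref{shift} we may take $a=0$, and then the weight can be ignored. Expand $F(z)=\sum_{l<n}\sum_{j\geq0}c_{j,l}z^j\overline z^l$. Then
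\[
p(r)=\frac1{2\pi}\int_0^{2\pi}F(re^{is})e^{iks}\,ds=\sum_{j<n-k}c_{j,j+k}\,r^{2j+k}
\]
is a polynomial of degree less than $2n$, in which $r^k$ has coefficient $\db^kF(0)/k!$. All norms on such polynomials are equivalent, so
\[
|\db^kF(0)|^2\leq C\int_0^1|p(r)|^2r\,dr\leq C\int_{|z|<1}|F(z)|^2\,dz.\qedhere
\]
\end{proof}

In particular, $[F]_1(z)\to0$ as $z\to\infty$ for every $F\in\Fn$. Also, $\Pn$ is closed under locally uniform limits: by the lemma such convergence passes to the derivatives $\db^kF$, and hence successively to the coefficients $\varphi_{n-1},\dots,\varphi_0$ in \eqref{poly}.

\subsection{The sigma function}

Let $L$ be a lattice with basis $\omega_1,\omega_2$, ordered so that $\operatorname{Im}(\overline\omega_1\omega_2)=1/D(L)$. Its Weierstrass function $\sigma$ is entire, has simple zeros exactly on $L$, and satisfies $\sigma'(0)=1$ and
\[
\sigma(z+\mu)=\pm e^{\eta(\mu)(z+\mu/2)}\sigma(z),\qquad \mu\in L.
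\]
Here $\eta$ is additive and obeys Legendre's relation $\eta(\omega_1)\omega_2-\eta(\omega_2)\omega_1=2\pi i$; see \cite[Chapter XX]{WW}. If we write $\eta(\mu)=a\mu+b\overline\mu$, this relation says that $b=\pi D(L)$. Hence the usual modification $\sigma_L(z)=e^{-az^2/2}\sigma(z)$ (compare \cite[Section 3.2]{GL}) satisfies
\begin{equation}\label{quasi}
\sigma_L(z+\mu)=\pm e^{\pi D(L)(\overline\mu z+|\mu|^2/2)}\sigma_L(z),\qquad\mu\in L.
\end{equation}
In particular, $[\sigma_L]_{D(L)}$ is $L$-periodic.

\begin{lemma}\label{classical}
An entire function $f$ that vanishes on $L$ and satisfies $[f]_{D(L)}(z)=o(|z|)$ at infinity is a constant multiple of $\sigma_L$.
\end{lemma}

\begin{proof}
Remove disjoint discs of a small fixed radius centred at the points of $L$. On the remaining set $[\sigma_L]_{D(L)}$ is bounded below, by periodicity, so the entire function $f/\sigma_L$ is $o(|z|)$ there. The maximum principle extends this bound to the discs. By Liouville's theorem $f/\sigma_L$ is constant.
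\end{proof}

\section{Polyanalytic sigma functions and a Liouville theorem}

\subsection{Definitions}

From now on $\Gamma$ is a fixed lattice and
\[
\alpha=D(\Gamma)/n,\qquad \theta=(\sigma_{n\Gamma})^n .
\]
Let $\wp$ be the Weierstrass function of the lattice $n\Gamma$, and set
\[
f_1=\theta,\qquad f_j=\theta\,\wp^{(j-2)}\quad(2\leq j\leq n).
\]
Since $\wp^{(j-2)}$ has poles of order exactly $j$ on $n\Gamma$, the functions $f_1,\dots,f_n$ are entire and linearly independent. We have $nD(n\Gamma)=\alpha$, so by \eqref{quasi} they all satisfy
\begin{equation}\label{auto}
f(z+\mu)=\varepsilon_\mu e^{\pi\alpha(\overline\mu z+|\mu|^2/2)}f(z),\qquad\mu\in n\Gamma,
\end{equation}
with the same signs $\varepsilon_\mu=\pm1$. For any continuous solution $f$ of \eqref{auto}, the function $[f]_\alpha$ is $n\Gamma$-periodic and therefore bounded.

\begin{definition}
The polyanalytic sigma functions of $\Gamma$ are
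\[
S_j(z)=\Res_{w=0}K_j(z,w),\qquad K_j(z,w)=\frac{f_j(z+w)}{\theta(w)}\,e^{-\pi\alpha\overline zw},\qquad 1\leq j\leq n.
\]
\end{definition}

For $F_1,\dots,F_n\in\Pn$ we write
\[
W(F_1,\dots,F_n)=\det\bigl(\db^kF_j\bigr)_{0\leq k<n,\ 1\leq j\leq n}.
\]

\subsection{Basic properties}

\begin{proposition}\label{sig}\leavevmode
\begin{enumerate}
\item[(a)] Each $S_j$ belongs to $\Pn$, satisfies \eqref{auto} and vanishes on $\Gamma$.
\item[(b)] The function $G(z)=S_1(z)/(nz)$ belongs to $\Pn$, and $G(0)=1$.
\item[(c)] $W(S_1,\dots,S_n)$ is not identically zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $1/\theta(w)=\sum_{m\geq0}b_mw^{m-n}$ near $0$, where $b_0=1$. Multiplying series gives
\begin{equation}\label{expand}
S_j(z)=\sum_{l+m\leq n-1}b_{n-1-l-m}\,\frac{f_j^{(l)}(z)}{l!}\,\frac{(-\pi\alpha\overline z)^m}{m!}.
\end{equation}

(a) Formula \eqref{expand} shows that $S_j\in\Pn$. For $\mu\in n\Gamma$, \eqref{auto} gives
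\begin{align*}
K_j(z+\mu,w)&=\varepsilon_\mu e^{\pi\alpha(\overline\mu z+|\mu|^2/2)}K_j(z,w),\\
K_j(z,w+\mu)&=e^{2\pi i\alpha\operatorname{Im}(\overline\mu z)}K_j(z,w).
\end{align*}
By the first identity, $S_j$ satisfies \eqref{auto}. Now let $z\in\Gamma$ and write $\mu=n\gamma$ with $\gamma\in\Gamma$. Then $\alpha\operatorname{Im}(\overline\mu z)=D(\Gamma)\operatorname{Im}(\overline\gamma z)$ is an integer. By the second identity, $K_j(z,\cdot)$ is elliptic with respect to $n\Gamma$. Its only possible pole modulo $n\Gamma$ is $w=0$, so the residue there is zero.

(b) Near $0$ we have $\theta(z)=z^n+O(z^{n+1})$. Thus $\theta^{(l)}(z)/z$ is entire for $l\leq n-1$. Its value at $0$ is $n!$ if $l=n-1$, and $0$ otherwise. Insert this in \eqref{expand} with $j=1$.

(c) By \eqref{expand},
\[
\db^kS_j=\frac{(-\pi\alpha)^k}{(n-1-k)!}\,f_j^{(n-1-k)}+\sum_{l<n-1-k}p_{k,l}(\overline z)\,f_j^{(l)},
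\]
where the polynomials $p_{k,l}$ do not depend on $j$. Row operations turn $W(S_1,\dots,S_n)$ into a nonzero constant times the ordinary Wronskian $\det(f_j^{(l)})$. This is not identically zero, because the $f_j$ are linearly independent entire functions.
\end{proof}

By (a) and (b), $G$ is a cardinal function for $\Gamma$: for $\gamma,\lambda\in\Gamma$ and $t>0$,
\begin{equation}\label{card}
e^{-\pi t|\lambda|^2/2}\,\beta_\gamma^tG(\lambda)=\delta_{\gamma,\lambda},\qquad [G]_\alpha(z)\leq\frac{C}{1+|z|}.
\end{equation}

\subsection{The Liouville theorem}

\begin{theorem}\label{liou}
Suppose that $F\in\Pn$ vanishes on $\Gamma$ and that $[F]_\alpha(z)=o(|z|)$ at infinity. Then $F$ is a linear combination of $S_1,\dots,S_n$. In particular, $[F]_\alpha$ is $n\Gamma$-periodic.
\end{theorem}

\begin{proof}
Let $W_0=W(S_1,\dots,S_n)$, and for $1\leq j\leq n$ let $W_j$ be the same determinant with $F$ in place of $S_j$. Applying $\db$ to a row gives the next row or, for the last row, zero. Hence $W_0,\dots,W_n$ are entire. They vanish on $\Gamma$, since their first rows do.

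By Lemma \ref{local}, each $[\db^kS_j]_\alpha$ is bounded and each $[\db^kF]_\alpha$ is $o(|z|)$. Therefore $[W_j]_{n\alpha}(z)=o(|z|)$ for $0\leq j\leq n$. As $n\alpha=D(\Gamma)$, Lemma \ref{classical} gives constants $c_j$ with $W_j=c_j\sigma_\Gamma$. By Proposition \ref{sig}(c), $c_0\neq0$.

For $z\notin\Gamma$, Cramer's rule now shows that the system
\[
\sum_{j=1}^n x_j\,\db^kS_j(z)=\db^kF(z),\qquad 0\leq k<n,
\]
is solved by $x_j=c_j/c_0$. The equation with $k=0$ reads $F(z)=\sum_j(c_j/c_0)S_j(z)$. On $\Gamma$ both sides vanish.
\end{proof}

At the critical density we shall also use the following fact. If $u$ is continuous, $n\Gamma$-periodic and not identically zero, then
\begin{equation}\label{div}
\int_{|z|>1}\frac{|u(z)|^2}{|z|^2}\,dz=\infty ,
\end{equation}
because the sum of $|\mu|^{-2}$ over $n\Gamma\setminus\{0\}$ diverges.

\section{Sampling in $\Fn$}

\subsection{Definitions}

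\begin{definition}
The lattice $\Gamma$ is sampling for $\Fn$ if there are $A,B>0$ such that
\[
A\|F\|^2\leq\sum_{\gamma\in\Gamma}|F(\gamma)|^2e^{-\pi|\gamma|^2}\leq B\|F\|^2\qquad\text{for all }F\in\Fn .
\]
\end{definition}

The upper bound holds for every lattice, by Lemma \ref{local}, since the unit discs centred on $\Gamma$ have bounded overlap. In this section and the next we write
\[
\phi(z)=e^{-\pi|\alpha-1||z|^2/2}.
\]

\subsection{A Lagrange formula}

\begin{proposition}\label{lagr}
If $D(\Gamma)>n$, then every $F\in\Fn$ satisfies
\[
F=\sum_{\gamma\in\Gamma}F(\gamma)e^{-\pi\alpha|\gamma|^2/2}\,\beta_\gamma^\alpha G .
\]
\end{proposition}

\begin{proof}
Here $\alpha>1$, so $[F]_\alpha=[F]_1\phi$ has Gaussian decay and the coefficients are absolutely summable. By \eqref{shift} and \eqref{card}, the series converges locally uniformly to a function $H\in\Pn$ that agrees with $F$ on $\Gamma$. Also, $[H]_\alpha\to0$ at infinity by dominated convergence. Thus $[F-H]_\alpha$ tends to zero, and by Theorem \ref{liou} it is periodic. Hence $F=H$.
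\end{proof}

\subsection{Main result}

\begin{theorem}\label{samp}
A lattice $\Gamma$ is sampling for $\Fn$ if and only if $D(\Gamma)>n$.
\end{theorem}

\begin{proof}
Suppose $\alpha>1$, and let $F\in\Fn$. Proposition \ref{lagr} and \eqref{card} give
\[
\sup_{z}\,[F]_\alpha(z)\leq C\sum_{\gamma\in\Gamma}[F]_1(\gamma)\phi(\gamma).
\]
On a fixed period parallelogram $Q$ of $\Gamma$ we have $[F]_1\leq C[F]_\alpha$. By the Cauchy--Schwarz inequality,
\[
\int_{Q+\lambda}[F]_1(z)^2\,dz\leq C\sum_{\gamma\in\Gamma}[F]_1(\gamma+\lambda)^2\phi(\gamma)
\]
holds for $\lambda=0$. Replacing $F$ by $\beta^1_{-\lambda}F$ gives it for every $\lambda\in\Gamma$. Summing over $\lambda$ yields the lower sampling bound.

If $\alpha<1$, then $S_1$ is a nonzero element of $\Fn$ that vanishes on $\Gamma$, so $\Gamma$ is not sampling.

Finally let $\alpha=1$. For $\mu\in n\Gamma\setminus\{0\}$, \eqref{auto} gives $\beta^1_\mu S_1=\pm S_1$. Hence
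\[
F_\mu(z):=\frac{S_1(z)}{n}\left(\frac1z-\frac1{z-\mu}\right)=G(z)\mp\beta^1_\mu G(z).
\]
This function lies in $\Fn$, since $[F_\mu]_1(z)=O(|z|^{-2})$. By \eqref{card}, $\sum_{\gamma}[F_\mu]_1(\gamma)^2=2$. As $\mu\to\infty$ we have $F_\mu\to G$ pointwise, and $\|G\|=\infty$ by \eqref{div} with $u=[S_1]_1$. Fatou's lemma gives $\|F_\mu\|\to\infty$, so the lower sampling bound fails.
\end{proof}

\section{Interpolation in $\Fn$}

\subsection{Definitions}

\begin{definition}
The lattice $\Gamma$ is interpolating for $\Fn$ if for each $(c_\gamma)\in\ell^2(\Gamma)$ some $F\in\Fn$ satisfies $e^{-\pi|\gamma|^2/2}F(\gamma)=c_\gamma$ for all $\gamma\in\Gamma$.
\end{definition}

The definition in \cite{Abreu} has an additional unimodular factor, which can be absorbed in $c_\gamma$.

\subsection{Main result}

\begin{theorem}\label{interp}
A lattice $\Gamma$ is interpolating for $\Fn$ if and only if $D(\Gamma)<n$. In that case the interpolation problem is solved by
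\[
F=\sum_{\gamma\in\Gamma}c_\gamma\,\beta^1_\gamma G .
\]
\end{theorem}

\begin{proof}
Suppose $\alpha<1$. Then $[G]_1=[G]_\alpha\phi\leq C\phi$. The series therefore converges locally uniformly to a function $F\in\Pn$, which has the required values by \eqref{card}. Since $\sum_\gamma\phi(z-\gamma)$ is bounded, the Cauchy--Schwarz inequality gives
\[
[F]_1(z)^2\leq C\Bigl(\sum_\gamma|c_\gamma|\phi(z-\gamma)\Bigr)^2\leq C\sum_\gamma|c_\gamma|^2\phi(z-\gamma).
\]
Integrating, we get $\|F\|^2\leq C\sum_\gamma|c_\gamma|^2$.

Now suppose that $\alpha\geq1$ and that $\Gamma$ is interpolating. Choose $F\in\Fn$ with $F(0)=1$ and $F=0$ on $\Gamma\setminus\{0\}$. Then $zF\in\Pn$ vanishes on $\Gamma$, and
\[
u(z):=[zF]_\alpha(z)\leq|z|\,[F]_1(z)=o(|z|).
\]
By Theorem \ref{liou}, $u$ is $n\Gamma$-periodic. It is not identically zero, so \eqref{div} gives $\|F\|^2\geq\int u(z)^2|z|^{-2}\,dz=\infty$, a contradiction.
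\end{proof}

\section{Applications and further remarks}

\subsection{Gabor systems with Hermite windows}

For completeness we deduce the time-frequency forms of the two theorems, \cite[Theorem 1.1]{GL} and \cite[Theorem 7]{Abreu}. The translation is Abreu's, and Lemma \ref{local} shortens it.

Let $\mathcal B:L^2(\R)\to\mathbf F^1(\C)$ be the classical unitary Bargmann transform. Let $h_k$ be the orthonormal Hermite functions, with $\mathcal Bh_k=(\pi^k/k!)^{1/2}z^k$, and put $M_\omega T_xg(s)=e^{2\pi i\omega s}g(s-x)$.

\begin{corollary}
Let $\mathbf h=(h_0,\dots,h_{n-1})$ and let $\Lambda\subset\R^2$ be a lattice. In $L^2(\R,\C^n)$, the system $\{M_\omega T_x\mathbf h\}_{(x,\omega)\in\Lambda}$ is a frame if and only if $D(\Lambda)>n$, and a Riesz sequence if and only if $D(\Lambda)<n$.
\end{corollary}

\begin{proof}
Put $\mathcal B^kg=(\pi^kk!)^{-1/2}(\partial_z-\pi\overline z)^k\mathcal Bg$ and $\mathbf B^n\mathbf g=\sum_{k<n}\mathcal B^kg_k$. By \cite[Proposition 3.2]{GL},
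\[
\langle\mathbf g,M_{-\omega}T_x\mathbf h\rangle=e^{i\pi x\omega-\pi|z|^2/2}\,(\mathbf B^n\mathbf g)(z),\qquad z=x+i\omega .
\]
The orthogonality relations for the short-time Fourier transform show that $\mathbf B^n$ is an isometry into $\Fn$.

It is also onto. If $F\in\Fn$, integrating Lemma \ref{local} over $a$ gives $\db^{n-1}F\in\mathbf F^1(\C)$. Since $\db^{n-1}\mathcal B^{n-1}$ is a nonzero multiple of $\mathcal B$, there is $g$ with $F-\mathcal B^{n-1}g\in\mathbf F^{n-1}(\C)$, where $\mathbf F^0(\C)=\{0\}$. Induction on $n$ gives surjectivity.

Up to unitary maps, the coefficient operator of the system is therefore the weighted restriction of $\Fn$ to the lattice $\{x-i\omega:(x,\omega)\in\Lambda\}$, which has density $D(\Lambda)$. This operator is bounded. The system is a frame exactly when the operator is bounded below, and a Riesz sequence exactly when it maps onto $\ell^2$. Apply Theorems \ref{samp} and \ref{interp}.
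\end{proof}

\subsection{Scope of the method}

One explicit function, $G$, gives both the reconstruction formula for all densities above $n$ and the interpolation formula for all densities below $n$. Its construction depends on the periodicity of $\Gamma$. Like the theorems of \cite{Abreu}, the argument concerns lattices in the plane, and we make no claim about irregular sets or higher dimensions.

\end{document}
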